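\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\title{Lagrangian-Eulerian Well-Posedness without Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Dd}{{\mathbb D}}
\newcommand{\Ll}{{\mathbb L}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{abstract}
We give a short proof of Constantin's theorem on local existence, uniqueness and Lagrangian Lipschitz dependence on the data for Oldroyd-B type systems and non-resistive magneto-hydrodynamics in H\"older spaces. Three explicit formulas take the place of the commutator estimates.
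\end{abstract}
\maketitle

\section{Introduction}
A viscous fluid may carry a field which does not diffuse and which acts back on the flow. We write such a coupling in $\Rr^d$, $d\ge 2$, as
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\pa_t u+\kappa\, u\cdot\na u-\Delta u+\na q=\dv\Sigma(\sigma),\qquad \dv u=0,\\
\pa_t\sigma+u\cdot\na\sigma=F(\na u,\sigma),
\end{array}
\right.
\end{equation}
with $\kappa=0$ for Stokes flow and $\kappa=1$ for Navier-Stokes flow. The field $\sigma$ has values in a finite dimensional space, and $F$, $\Sigma$ are smooth functions which vanish at the origin. Oldroyd-B type models have $\Sigma(\sigma)=\sigma$. In non-resistive magneto-hydrodynamics (MHD), $\sigma=b$ is a vector, $\Sigma=b\otimes b$ and $F=(\na u)b$.

We are interested in solutions for which $\na u$ and $\sigma$ lie in $C^{\alpha,p}=C^\alpha\cap L^p$, with arbitrary $0<\alpha<1$ and $1<p<\infty$. Two such solutions are best compared through their particle paths $X$ and their Lagrangian stresses $\tau=\sigma\circ X$. This was done by Constantin and Sun \cite{csun} for steady Stokes flow, and by Constantin \cite{c} for (\ref{sys}); see also \cite{cbook}. The main theorem of \cite{c} asserts local existence, uniqueness, and Lipschitz dependence of $(X,\tau,\pa_tX)$ on the initial data. Constantin and La \cite{cla} corrected its proof, which had transferred time regularity from $\tau$ to $\sigma$ (see Remark \ref{eul} below). They obtained, for short time,
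\begin{equation}\label{main}
\begin{split}
\|X_1-X_2\|_{Lip(0,T;C^{1+\alpha,p})}&+\|\tau_1-\tau_2\|_{Lip(0,T;C^{\alpha,p})}+\|\pa_tX_1-\pa_tX_2\|_{L^\infty(0,T;C^{1+\alpha,p})}\\
&\le C\left\{\|u_1(0)-u_2(0)\|_{1+\alpha,p}+\|\sigma_1(0)-\sigma_2(0)\|_{\alpha,p}\right\},
\end{split}
\end{equation}
which contains the bounds of \cite{c} in the time norms $C^\beta$, $\frac12<\beta<1$. Both papers differentiate the nonlinearity along a family of paths. They then need a bound for the operator $\sigma\mapsto\na u$, which is singular in time, a commutator lemma for Calder\'on-Zygmund operators in $C^{\alpha,p}$, and two space-time commutator estimates.

We prove the theorem, with (\ref{main}) on any common interval of existence, without any of these. We use three formulas instead. An integration by parts in time, (\ref{ibp}), removes the singular time integral from $\na u$ before any estimate is made. What remains are Riesz transforms and heat kernels with at most one derivative. In Lagrangian variables the Riesz transforms are given by an algebraic expression in $\na X$, (\ref{hodge}), and the heat kernels by an absolutely convergent average of translations, (\ref{gauss}). In both, Lipschitz dependence on $X$ follows from the fact that $C^\alpha$ is an algebra. The only singular integral estimate we use is the classical boundedness of $\pa_j\pa_k\Delta^{-1}$.

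Each ingredient has antecedents. The fixed point setting in Lagrangian path space is that of \cite{c}. The idea of exploiting the Lipschitz dependence of a Schwartz kernel composed with maps near the identity comes from \cite{cla}, the work closest to ours. Formula (\ref{ibp}) is an integrated form of a familiar device, in which a singular integral of the transported field is subtracted from the velocity gradient, as in Hoff's use of the effective viscous flux \cite{hoff} and the work of Elgindi and Rousset on Oldroyd type models \cite{er}. Smooth dependence of the conjugated Leray projector on the diffeomorphism goes back to Ebin and Marsden \cite{em}. Perturbative solutions of the transformed divergence and curl equations appear in \cite{dm} and \cite{zf}. Guo \cite{guo} recently used the Piola transform to prove Lagrangian stability in critical Besov spaces, for $F$ affine in $\na u$. Our contribution is the combination of these devices, which makes commutators unnecessary.

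Section \ref{form} sets up the Stokes-based system and derives (\ref{ibp}). Section \ref{ops} treats Riesz transforms and heat kernels. Section \ref{sols} contains the contraction argument and the result for $\kappa=0$, Theorem \ref{stokes}. Inertia adds a single term, and the main result, Theorem \ref{ns}, follows in Section \ref{inertia}.

\section{Stokes flow with a transported stress}\label{form}
We fix $0<\alpha<1$, $1<p<\infty$, and take $\kappa=0$ until Section \ref{inertia}. The norms of $C^\alpha$, of $C^{\alpha,p}$ and of $C^{1+\alpha,p}=C^{1+\alpha}\cap W^{1,p}$ are
\[
\|f\|_{C^\alpha}=\|f\|_{L^\infty}+[f]_\alpha,\qquad
\|f\|_{\alpha,p}=\|f\|_{C^\alpha}+\|f\|_{L^p},\qquad
\|f\|_{1+\alpha,p}=\|f\|_{\alpha,p}+\|\na f\|_{\alpha,p}.
\]
If $Y$ is one of these spaces, $L^\infty(0,T;Y)$ is the Banach space of Borel functions of $(x,t)$ with $\sup_{0\le t\le T}\|f(t)\|_Y<\infty$. The norm of $Lip(0,T;Y)$ adds to this the Lipschitz constant of $t\mapsto f(t)\in Y$. Integrals of functions with values in $Y$ are taken pointwise in $x$ and estimated by Minkowski's inequality. We write $(\na u)_{ik}=\pa_ku_i$, $(\dv S)_l=\pa_jS_{lj}$, and sum over repeated indices.

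Let $\Qq=\na\Delta^{-1}\dv$, whose entries $\Qq_{jk}$ have symbols $\xi_j\xi_k/|\xi|^2$, and let $\Hh={\mathbb I}-\Qq$ be the Leray projector. We use the following classical facts (see \cite[Chapters II, III]{stein} and \cite[Chapter 4]{mb}).
\begin{itemize}
\item The $\Qq_{jk}$ are bounded in $L^p$ and in $C^{\alpha,p}$. (The part of the kernel near the origin preserves $C^\alpha$, and the rest maps $L^p$ to $W^{1,\infty}$.)
\item If $f,\Delta f\in L^p$, then $\pa_j\pa_kf=\Qq_{jk}\Delta f$.
\item In $L^p$, $\Qq$ is the projection on curl-free fields along divergence-free fields.
\end{itemize}

By a \emph{solution} we mean a pair $(u,\sigma)\in L^\infty(0,T;C^{1+\alpha,p}\times C^{\alpha,p})$ which solves (\ref{sys}) with data $(u_0,\sigma_0)$, $\dv u_0=0$, in the sense of distributions. Set
\[
\Dd f(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds.
\]
After a modification on a null set of times, which we always make, being a solution is equivalent to
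\begin{align}
u(t)&=e^{t\Delta}u_0+\Hh\dv\Dd(\Sigma(\sigma))(t),\label{duh}\\
\sigma(t)\circ X(t)&=\sigma_0\circ X(0)+\int_0^tF(\na u,\sigma)(s)\circ X(s)\,ds\label{ode}
\end{align}
for all $t$, where $\pa_tX=u\circ X$. Indeed, the difference of the two sides of (\ref{duh}) is a divergence-free $L^p$ field whose curl solves the heat equation with zero data, so it vanishes. Equation (\ref{ode}) is the weak form of the transport equation after the bi-Lipschitz change of variables given by the flow of $u$. The particle paths of a solution start from $X(0)=\Id$ unless we say otherwise.

Our unknown is the pair of time derivatives of $X$ and $\tau$,
\[
y=(v,h)\in\Pp=L^\infty(0,T;C^{1+\alpha,p}\times C^{\alpha,p}),
\]
and our data are $D=(\chi_0,v_0,\tau_0)\in C^{1+\alpha,p}\times C^{1+\alpha,p}\times C^{\alpha,p}$. Products of spaces carry the sum of the norms. The initial displacement $\chi_0$ is there only to let us restart at a later time. Given $(D,y)$ we put
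\[
X=\Id+\chi,\qquad \chi(t)=\chi_0+\int_0^tv\,ds,\qquad \tau(t)=\tau_0+\int_0^th\,ds,\qquad M=\na X,\qquad J=\det M.
\]
Let $\eps=\eps(d,\alpha,p)\in(0,\frac12]$ be the number in Lemma \ref{riesz} below, let $R>0$, and let $0<T\le T_0=(\eps/2)^{4/3}$. We call $(D,y)$ \emph{admissible} if
\begin{equation}\label{adm}
\|\chi_0\|_{1+\alpha,p}\le\frac\eps2,\qquad \|D\|\le R,\qquad \|y\|_\Pp\le T^{-1/4}.
\end{equation}
Then $\|\chi(t)\|_{1+\alpha,p}\le\eps$. Hence $X(t)$ is a $C^1$ diffeomorphism, and composition with $X(t)$ or its inverse is bounded in $C^{\alpha,p}$ and in $C^{1+\alpha,p}$. We introduce the Eulerian fields
\[
u_0=v_0\circ X(0)^{-1},\qquad u=v\circ X^{-1},\qquad \sigma=\tau\circ X^{-1},\qquad \dot\sigma=h\circ X^{-1},\qquad S=\Sigma(\sigma).
\]
We require neither $\dv u=0$ nor $u(0)=u_0$ at this point. The map to be iterated is
\begin{equation}\label{map}
\Nn(D,y)=\big(U\circ X,\;F(\na U,\sigma)\circ X\big),\qquad U=e^{t\Delta}u_0+\Hh\dv\Dd S.
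\end{equation}
The equation $y=\Nn(D,y)$ says that $u=U$ and $\dot\sigma=F(\na u,\sigma)$, which gives (\ref{duh}) and (\ref{ode}). If $\dv u_0=0$, then $\dv U=0$, and so a fixed point yields a solution. Conversely, let $(u,\sigma)$ be a solution and let its paths start from $\Id+\chi_0$. Then
\begin{equation}\label{conv}
D=\big(\chi_0,\;u_0\circ X(0),\;\sigma_0\circ X(0)\big),\qquad y=\big(u,\,F(\na u,\sigma)\big)\circ X
\end{equation}
satisfy $y=\Nn(D,y)$, provided they are admissible.

In $\na U$ two derivatives fall on the heat kernel. The next proposition trades them for a material derivative of the stress.

\begin{prop}\label{grad}
Let $(D,y)$ be admissible and let $E=\Sigma'(\sigma)\dot\sigma+S\dv u$. Then, at each time,
\begin{equation}\label{ibp}
\Delta\Dd S=e^{t\Delta}S(0)-S+\Dd E-\pa_j\Dd(u_jS)
\end{equation}
and
\begin{equation}\label{nau}
\pa_kU_i=e^{t\Delta}\pa_ku_{0,i}+\Hh_{il}\Qq_{kj}\,\Delta\Dd S_{lj}.
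\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and a Schwartz function $\varphi$, and let $\varphi_s=e^{(t-s)\Delta}\varphi$ for $0\le s\le t$. For each label $a$ the function
\[
s\mapsto J(a,s)\,\Sigma(\tau(a,s))\,\varphi_s(X(a,s))
\]
is Lipschitz. Because $\pa_sJ=J\,(\dv u)\circ X$, its derivative is $J\,(E\varphi_s+S\,u\cdot\na\varphi_s-S\Delta\varphi_s)\circ X$ for almost every $s$. We integrate in $s$ and $a$ and change variables to $x=X(a,s)$:
\[
\int S(t)\varphi\,dx-\int S(0)\,e^{t\Delta}\varphi\,dx=\int_0^t\!\!\int\left(E\varphi_s+S\,u\cdot\na\varphi_s-S\Delta\varphi_s\right)dx\,ds.
\]
This is (\ref{ibp}) tested against $\varphi$. The right side of (\ref{ibp}) is in $L^p$, since $\|\na e^{t\Delta}\|_{L^p\to L^p}\le Ct^{-1/2}$. Therefore $\pa_k\pa_j\Dd S=\Qq_{kj}\Delta\Dd S$, and (\ref{nau}) follows from (\ref{map}).
\end{proof}

\section{Bounds on Riesz transforms and heat kernels}\label{ops}
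We need two elementary inequalities. Let $Y$ be $C^\alpha$ or $C^{\alpha,p}$. First,
\begin{equation}\label{prod}
\|fg\|_Y\le\|f\|_{C^\alpha}\|g\|_Y.
\end{equation}
Second, if $f_1,f_2$ have values in a convex set $\Omega$ and $[f_1]_\alpha,[f_2]_\alpha\le m$, then
\begin{equation}\label{comp}
\|\Phi(f_1)\|_{C^\alpha}\le(1+m)\|\Phi\|_{C^1(\Omega)},\qquad
\|\Phi(f_1)-\Phi(f_2)\|_Y\le(1+m)\|\Phi\|_{C^2(\Omega)}\|f_1-f_2\|_Y.
\end{equation}
The last bound follows from the preceding two and $\Phi(f_1)-\Phi(f_2)=\int_0^1\Phi'(\theta f_1+(1-\theta)f_2)\,d\theta\,(f_1-f_2)$.

All our estimates have the same form, so we give it a name. A quantity $f$ built from $(D,y)$ is \emph{controlled} in a normed space $Y$ if its values $f_1,f_2$ at any two admissible pairs obey
\begin{equation}\label{ctrl}
\|f_1\|_Y\le C,\qquad \|f_1-f_2\|_Y\le C\delta,\qquad\text{where}\quad \delta=\|D_1-D_2\|+T^{1/4}\|y_1-y_2\|_\Pp.
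\end{equation}
The constant may depend on $R,d,\alpha,p,F,\Sigma$. It may not depend on $T\le T_0$, nor on the times at which $f$ is evaluated. An Eulerian field $f$ is \emph{tame} if $f(t)\circ X(t)$ is controlled in $C^{\alpha,p}$.

By (\ref{adm}) and $T\le1$, the quantities $\chi$ and $T^{1/4}v$ are controlled in $C^{1+\alpha,p}$, and $\tau$ and $T^{1/4}h$ are controlled in $C^{\alpha,p}$. By (\ref{comp}) with $\Omega=\{|M-I|\le\frac12\}$, $M$, $M^{-1}$ and $J$ are controlled in $C^\alpha$. By (\ref{prod}), multiplication by a quantity controlled in $C^\alpha$ preserves control in $C^{\alpha,p}$. Since $(\na u)\circ X=(\na v)M^{-1}$, we conclude that
\begin{equation}\label{basic}
\sigma,\quad T^{1/4}\dot\sigma,\quad T^{1/4}u,\quad T^{1/4}\na u\qquad\text{are tame.}
\end{equation}

\begin{thm}\label{tame}
The following fields are tame:
\begin{enumerate}
\item[(i)] any smooth function, vanishing at the origin, of finitely many tame fields;
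\item[(ii)] $\Qq_{jk}f$, if $f$ is tame;
\item[(iii)] $e^{t\Delta}f_0$, if $f_0\circ X(0)$ is controlled in $C^{\alpha,p}$;
\item[(iv)] $\Dd f$ and $\na\Dd f$, if $\sqrt T f$ is tame.
\end{enumerate}
\end{thm}

The theorem rests on two lemmas.

\begin{lemma}\label{riesz}
There are $\eps\in(0,\frac12]$ and $C$, depending only on $d,\alpha,p$, such that for maps $X$ with $\|\na X-I\|_{C^\alpha}\le\eps$ the operators $\Qq^Xf=(\Qq(f\circ X^{-1}))\circ X$ obey
\[
\|\Qq^X\|\le C,\qquad \|\Qq^{X_1}-\Qq^{X_2}\|\le C\|\na X_1-\na X_2\|_{C^\alpha}
\]
in the operator norm of $C^{\alpha,p}$.
\end{lemma}

\begin{lemma}\label{heat}
Fix a Schwartz function $K$. For $0\le s<t\le T$ let $r=\sqrt{t-s}$ and $K_r(x)=r^{-d}K(x/r)$. If $f$ is controlled in $C^{\alpha,p}$, then so is $\big(K_r*(f\circ X(s)^{-1})\big)\circ X(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{riesz}]
Let $M=\na X$ and let $A=(\det M)M^{-1}$ be its adjugate, a polynomial in $M$. Take a vector field $f\in C^{\alpha,p}$ and put $w=\Qq^Xf\in C^{\alpha,p}$. The field $w\circ X^{-1}$ is continuous and curl-free, so it equals $\na\phi$ with $\phi\in C^1$. Thus $M^Tw=\na(\phi\circ X)$ is curl-free. The field $b=(f-w)\circ X^{-1}$ is divergence-free, and so is $A(f-w)$, because for $\psi\in C^1_c$
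\[
\int A(f-w)\cdot\na\psi\,da=\int b\cdot\na(\psi\circ X^{-1})\,dx=0.
\]
Hence $\Hh(M^Tw)=0$ and $\Qq(Aw)=\Qq(Af)$. We add these two equations, regarding $M^T$ and $A$ as multiplication operators:
\[
\Ll w=\Qq Af,\qquad \Ll=\Hh M^T+\Qq A={\mathbb I}+\Hh(M^T-I)+\Qq(A-I).
\]
By (\ref{prod}), $\|\Ll-{\mathbb I}\|\le C\eps\le\frac12$ if $\eps$ is small. Then $\|\Ll^{-1}\|\le2$ and
\begin{equation}\label{hodge}
\Qq^X=\left(\Hh M^T+\Qq A\right)^{-1}\Qq A.
\end{equation}
Again by (\ref{prod}), the operators $\Ll$ and $\Qq A$ are bounded Lipschitz functions of $M$ on the ball $\|M-I\|_{C^\alpha}\le\eps$. So is $\Ll^{-1}$, since $\Ll_1^{-1}-\Ll_2^{-1}=\Ll_1^{-1}(\Ll_2-\Ll_1)\Ll_2^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heat}]
We substitute $X(a-rz,s)$ for the variable of integration in the convolution:
\begin{equation}\label{gauss}
\big(K_r*(f\circ X(s)^{-1})\big)(X(a,t))=\int_{\Rr^d}K(z+\zeta_z(a))\,(J(s)f)(a-rz)\,dz,
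\end{equation}
where
\[
\zeta_z(a)=\frac{\chi(a,t)-\chi(a-rz,s)}{r}=\frac1r\int_s^tv(a,t')\,dt'+\int_0^1\na\chi(a-\theta rz,s)\,z\,d\theta.
\]
This expression is linear in $(v,\chi)$, and $r\le T^{1/4}$. Therefore, as functions of $a$,
\[
\|\zeta_z\|_{C^\alpha}\le r\|y\|_\Pp+\eps|z|\le1+\frac{|z|}2,\qquad
\|\zeta_{z,1}-\zeta_{z,2}\|_{C^\alpha}\le(1+|z|)\,\delta.
\]
In particular $z+\zeta_z$ has values in the closed ball $\Omega_z$ of center $z$ and radius $1+|z|/2$. On this ball $|x|\ge|z|/2-1$, so $\|K\|_{C^2(\Omega_z)}\le C(1+|z|)^{-d-3}$. Now (\ref{comp}) shows that
\[
(1+|z|)^{d+1}K(z+\zeta_z)
\]
is controlled in $C^\alpha$, uniformly in $z$. The second factor in (\ref{gauss}) is controlled in $C^{\alpha,p}$, uniformly in $z$, because translation by $rz$ is an isometry which does not depend on $(D,y)$. We conclude by (\ref{prod}) and the integrability of $(1+|z|)^{-d-1}$.
\end{proof}

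\begin{proof}[Proof of Theorem \ref{tame}]
Part (i) follows from $\Phi(f)\circ X=\Phi(f\circ X)$ and the second inequality in (\ref{comp}), which also gives the uniform bound when $f_2=0$. Part (ii) follows from Lemma \ref{riesz}, because $(\Qq f)\circ X=\Qq^X(f\circ X)$.

Let $G(z)=(4\pi)^{-d/2}e^{-|z|^2/4}$. Part (iii) is Lemma \ref{heat} with $K=G$ and $s=0$. For (iv) we write, with $k=0,1$,
\[
(\na^k\Dd f(t))\circ X(t)=\int_0^t\Big((\na^kG)_{\sqrt{t-s}}*\big(\sqrt Tf(s)\big)\Big)\circ X(t)\;\frac{ds}{\sqrt T\,(t-s)^{k/2}}.
\]
The integrand is controlled by Lemma \ref{heat}, and the measure has mass at most $2$.
\end{proof}

\section{Existence and Lipschitz bounds for solutions}\label{sols}

\begin{thm}\label{contr}
For every $R$ there is $C_R$, independent of $T\le T_0$, such that for admissible pairs
\begin{equation}\label{key}
\begin{gathered}
\|\Nn(D,y)\|_\Pp\le C_R,\\
\|\Nn(D_1,y_1)-\Nn(D_2,y_2)\|_\Pp\le C_R\left(\|D_1-D_2\|+T^{1/4}\|y_1-y_2\|_\Pp\right).
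\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
We apply Theorem \ref{tame}. By (\ref{basic}) and (i), the fields $S$, $T^{1/4}E$ and $T^{1/4}u_jS$ are tame. As $T\le1$, part (iv) applies to $S$, $E$ and $u_jS$. Part (iii) applies to $u_0$, $\na u_0$ and $S(0)$, whose compositions with $X(0)$ are $v_0$, $(\na v_0)M(0)^{-1}$ and $\Sigma(\tau_0)$. Thus every term on the right of (\ref{ibp}) is tame. By (ii), (\ref{map}) and (\ref{nau}), $U$ and $\na U$ are tame, and by (i) so is $F(\na U,\sigma)$. Finally $\na(U\circ X)=((\na U)\circ X)M$ is controlled in $C^{\alpha,p}$. Hence $\Nn$ is controlled in $\Pp$, which is (\ref{key}).
\end{proof}

\begin{thm}\label{stokes}
Let $0<\alpha<1$, $1<p<\infty$, and consider (\ref{sys}) with $\kappa=0$.

\noindent (A) For every divergence-free $u_0\in C^{1+\alpha,p}$ and every $\sigma_0\in C^{\alpha,p}$ there is a solution on an interval $[0,T]$, where $T>0$ depends on the data only through a bound for their norms. It obeys $X-\Id\in Lip(0,T;C^{1+\alpha,p})$ and $\tau=\sigma\circ X\in Lip(0,T;C^{\alpha,p})$.

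\noindent (B) Any two solutions on a finite interval $[0,T]$ obey (\ref{main}). The constant depends on the solutions only through $T$ and a bound for their norms in $L^\infty(0,T;C^{1+\alpha,p}\times C^{\alpha,p})$. In particular, a solution is determined by its initial data.
\end{thm}

\begin{proof}
Suppose that $T\le T_0$ and $C_RT^{1/4}\le\frac12$. By (\ref{key}), $\Nn(D,\cdot)$ maps the ball $\|y\|_\Pp\le T^{-1/4}$ to itself and contracts distances by a factor $\frac12$. Its fixed point for $D=(0,u_0,\sigma_0)$ and $R\ge\|D\|$ gives (A). For such $T$, (\ref{key}) also shows that any two admissible fixed points obey
\begin{equation}\label{loc}
\|y_1-y_2\|_\Pp\le2C_R\|D_1-D_2\|.
\end{equation}
This is (B) for short time, and it remains to iterate it.

Call the given interval $[0,T_*]$, and let $L$ denote constants which depend only on $T_*$ and the bound for the two solutions. We have $\pa_t\na X_j=((\na u_j)\circ X_j)\na X_j$ and $\det\na X_j=1$. Gronwall's inequality, first in $L^\infty$ and then in $C^\alpha$, bounds $\na X_j$ in $C^\alpha$, and hence also $\na(X_j^{-1})$. So composition with $X_j(t)^{\pm1}$ has norm at most $L$ in $C^{\alpha,p}$ and in $C^{1+\alpha,p}$. In particular $y_j=(v_j,h_j)=(u_j,F(\na u_j,\sigma_j))\circ X_j$ obeys $\|y_j(t)\|\le L$ in $C^{1+\alpha,p}\times C^{\alpha,p}$. Let $e_0$ be the expression in braces in (\ref{main}), and let
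\[
e(t)=e_0+\sup_{0\le s\le t}\|y_1(s)-y_2(s)\|.
\]
By (\ref{comp}), $e(0)\le Le_0$.

We restart at a time $t_0<T_*$, and relabel \emph{both} solutions by the same map $Z=X_1(t_0)^{-1}$. The paths become $X_j(t_0+t)\circ Z$, and the pairs (\ref{conv}) become
\[
\tilde D_j=\big(X_j(t_0)-X_1(t_0),\;v_j(t_0),\;\tau_j(t_0)\big)\circ Z,\qquad \tilde y_j(t)=y_j(t_0+t)\circ Z.
\]
Their norms are bounded by a number $R$ of the same type as $L$, independent of $t_0$. Composition with $Z$ is linear, so $\|\tilde D_1-\tilde D_2\|\le Le(t_0)$. We fix $T\le T_0$ with $T^{1/4}\max\{R,2C_R\}\le1$, and replace it by $T_*-t_0$ if that is smaller.

If $\|\tilde D_1-\tilde D_2\|\le\eps/2$, then both pairs are admissible, because the first component of $\tilde D_1$ is zero. They are then fixed points, and (\ref{loc}) applies to them. Otherwise we have simply
\[
\|\tilde y_1-\tilde y_2\|_\Pp\le2R\le\frac{4R}{\eps}\|\tilde D_1-\tilde D_2\|.
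\]
In both cases, composing with $Z^{-1}$ gives $e(t_0+T)\le Le(t_0)$. After finitely many steps, $e(T_*)\le Le_0$. Since $X_j=\Id+\int_0^tv_j\,ds$ and $\tau_j=\sigma_j(0)+\int_0^th_j\,ds$, this is (\ref{main}). If $e_0=0$, the two solutions have the same $X$, $v$ and $\tau$, and hence the same $u$ and $\sigma$.
\end{proof}

\section{Adding inertia}\label{inertia}
We now take $\kappa=1$.

\begin{thm}\label{ns}
Let $0<\alpha<1$, $1<p<\infty$, and consider the Navier-Stokes-based system (\ref{sys}).

\noindent (A) For every divergence-free $u_0\in C^{1+\alpha,p}$ and every $\sigma_0\in C^{\alpha,p}$ there are $T>0$, which depends on the data only through a bound for their norms, and a solution with
\[
(u,\sigma)\in L^\infty(0,T;C^{1+\alpha,p}\times C^{\alpha,p}),\qquad (X-\Id,\;\sigma\circ X)\in Lip(0,T;C^{1+\alpha,p}\times C^{\alpha,p}).
\]

\noindent (B) Any two solutions in $L^\infty(0,T;C^{1+\alpha,p}\times C^{\alpha,p})$, $T<\infty$, obey (\ref{main}), and hence the same bound with $Lip$ replaced by $C^\beta$ for any $0<\beta<1$. The constant depends on the solutions only through $T$ and a bound for their norms. In particular, a solution is determined by its initial data.
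\end{thm}

\begin{proof}
The right side of (\ref{duh}) acquires the term $-\Hh\Dd(u\cdot\na u)$. We add the same term to $U$ in (\ref{map}), so that fixed points and solutions correspond as in Section \ref{form}. By (\ref{basic}) and Theorem \ref{tame}(i), the field
\[
\sqrt T\,u\cdot\na u=(T^{1/4}\na u)(T^{1/4}u)
\]
is tame. By Theorem \ref{tame}(iv) and (ii), so are the new term and its gradient. Thus $U$ and $\na U$ are still tame, and (\ref{key}) holds for the new map. The proof of Theorem \ref{stokes} used the momentum equation only through (\ref{key}) and the correspondence between fixed points and solutions, so it applies unchanged.
\end{proof}

\begin{rem}\label{eul}
The theorems of \cite{c} are printed with $\sigma\in Lip(0,T;C^{\alpha,p})$. In (B) this is a hypothesis, and we do not need it. In (A) it has to be read as a property of $\sigma\circ X$, as in \cite{cla}, because it is false for the Eulerian stress. To see this, take $u_0(0)\ne0$ and $|\sigma_0(x)|=|x|^\alpha$ near the origin. For any solution, Duhamel's formula gives $\|u(t)-u_0\|_{L^\infty}\le C\sqrt t$, so the point $x_t=X(0,t)$ obeys $ct\le|x_t|\le Ct$ for small $t$, with $c>0$. Then $|\sigma(x_t,0)|\ge(ct)^\alpha$, while $|\sigma(x_t,t)|\le Ct$ by (\ref{ode}). So $\sigma$ is not Lipschitz in time even with values in $L^\infty$.
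\end{rem}

\begin{rem}
The growth condition on $F$ in \cite{c} is used here only through its consequence $F(0,0)=0$. A viscosity $\nu>0$ is reduced to $1$ by dividing $x$ and $u$ by $\sqrt\nu$, which replaces $\Sigma$ by $\Sigma/\nu$. For MHD, (\ref{ode}) gives $b\circ X=(\na X)b_0$, so $\int b\cdot\na\psi\,dx=\int b_0\cdot\na(\psi\circ X)\,da$ for $\psi\in C_c^1$. Thus the constraint $\dv b=0$ is propagated, and $\dv(b\otimes b)$ is the force $b\cdot\na b$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{c} P. Constantin, Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems, Adv. Math. {\bf 278} (2015), 67-102; arXiv:1408.0020.

\bibitem{cbook} P. Constantin, {\em Analysis of Hydrodynamic Models}, CBMS-NSF Regional Conference Series in Applied Mathematics {\bf 90}, SIAM, Philadelphia, 2017.

\bibitem{cla} P. Constantin, J. La, Note on Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems, Adv. Math. {\bf 345} (2019), 27-52; arXiv:1812.00039.

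\bibitem{csun} P. Constantin, W. Sun, Remarks on Oldroyd-B and related complex fluid models, Commun. Math. Sci. {\bf 10} (2012), 33-73.

\bibitem{dm} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier-Stokes equations with variable density, Comm. Pure Appl. Math. {\bf 65} (2012), 1458-1480.

\bibitem{em} D. G. Ebin, J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, Ann. of Math. {\bf 92} (1970), 102-163.

\bibitem{er} T. M. Elgindi, F. Rousset, Global regularity for some Oldroyd-B type models, Comm. Pure Appl. Math. {\bf 68} (2015), 2005-2021.

\bibitem{guo} M. Guo, A compensated Piola principle for critical nondiffusive parabolic systems, arXiv:2607.05905 (2026).

\bibitem{hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations {\bf 120} (1995), 215-254.

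\bibitem{mb} A. Majda, A. Bertozzi, {\em Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{stein} E. M. Stein, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{zf} V. Zheligovsky, U. Frisch, Time-analyticity of Lagrangian particle trajectories in ideal fluid flow, J. Fluid Mech. {\bf 749} (2014), 404-430.
\end{thebibliography}
\end{document}
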